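\documentclass[10pt,conference,compsocconf]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\Real{\mathbb{R}}
\def\Hess{\mathop{\mathrm{Hess}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Voronoi Diagrams for Smooth Norms and Metrics\\ Exceed the Upper Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euclidean Voronoi diagram of $n$ points in dimension $d$ has $O(n^{\lceil d/2\rceil})$ vertices, with $O(n^{\lfloor d/2\rfloor})$ on any one cell. We prove that, for $d\ge3$, these bounds characterize the classical geometries. A smooth convex distance function obeys both only if its unit ball is an ellipsoid, and a closed Riemannian manifold obeys both only if its curvature is constant. In every other case one of them fails by a factor of~$n$. For instance, under any smooth non-Euclidean norm, a single cell in three dimensions can have quadratically many vertices, and a diagram in four dimensions can have cubically many. In high dimensions the typical failure is much larger: for an open dense set of smooth norms, and for an open dense set of Riemannian metrics, there are diagrams with $\Omega(n^{d/2+d^{2/3}/3})$ vertices. We also determine the exceptional cases within a class of sums of univariate convex functions.
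\end{abstract}

\begin{IEEEkeywords}
convex distance function; ellipsoid; minimization diagram; Riemannian manifold; upper bound theorem; Voronoi diagram.
\end{IEEEkeywords}

\section{Introduction}

Given a function $c(x,p)$ that measures the distance from a point $x$ to a site $p$, the \emph{minimization diagram} or \emph{Voronoi diagram} of $n$ sites assigns each point to its nearest site. For Euclidean distance in $\Real^d$ this diagram is the projection of a convex polyhedron. McMullen's upper bound theorem therefore limits it to $O(n^{\lceil d/2\rceil})$ vertices, and limits each cell to $O(n^{\lfloor d/2\rfloor})$ vertices~\cite{McM,Kle}. We call these the \emph{standard bounds}. They hold, for the same reason, for power diagrams~\cite{Aur} and Bregman diagrams~\cite{BNN}.

In the plane, the standard bounds do not depend on having such a polyhedron. Chew and Drysdale~\cite{CD} proved them for convex distance functions. Dickerson, Eppstein, and Wortman~\cite{DEW} proved them for sums of two convex functions satisfying $g'g'''<(g'')^2$, and asked how much of their theory survives in higher dimensions. Which distances obey the standard bounds when $d\ge3$?

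The known positive results concern polyhedral distances. Diagrams have size $O(n^{\lceil d/2\rceil})$ when the unit ball is a cube or a simplex~\cite{BSTY}, and size $O(n^2)$ for any fixed polytope in $\Real^3$~\cite{IM}. For general semialgebraic distances, Sharir's bound on lower envelopes gives only $O(n^{d+\epsilon})$~\cite{Sha}. On the negative side, Aronov, Cheong, Dobbins, and Goaoc~\cite{ACDG} constructed a special convex body in $\Real^3$ whose diagrams can have $\Omega(n^3)$ vertices, and large diagrams are known when the sites are flats instead of points~\cite{Aro,Gli}.

There are also topological signs of trouble. Four points can have several circumcenters, under a convex distance function~\cite{IKLM} or in a Riemannian manifold~\cite{BDGM}. Shelley and Tartakovsky~\cite{ST} recently showed that an inclusion--exclusion formula based on the Voronoi diagram characterizes ellipsoids among $C^4$ bodies in $\Real^3$. However, a defect involving a bounded number of sites does not by itself say anything about asymptotic complexity.

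In this paper we show that, among smooth distances, the standard bounds are exceptional. Say that a distance \emph{gains a factor of $n$} if sets of at most $n$ sites can have $\Omega(n^{\lfloor d/2\rfloor+1})$ Voronoi vertices, all lying on a single cell when $d$ is odd. This violates the bound for the diagram in even dimensions and the bound for a cell in odd dimensions. We prove the following for $d\ge 3$.
\begin{itemize}
\item Every smooth convex distance function gains a factor of $n$, unless its unit ball is an ellipsoid (Theorem~\ref{thm:norm}).
\item Every closed Riemannian manifold gains a factor of $n$, unless its sectional curvature is constant (Theorem~\ref{thm:riem}).
\item Every sum of $d$ smooth functions of the type studied in~\cite{DEW} gains a factor of $n$, unless each summand is quadratic or is an exponential plus an affine function (Theorem~\ref{thm:sum}).
\item For large $d$, an open dense set of smooth norms, and an open dense set of Riemannian metrics, have diagrams with $\Omega(n^{d/2+d^{2/3}/3})$ vertices (Theorems~\ref{thm:gennorm} and~\ref{thm:genriem}).
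\end{itemize}
The exceptions in the first three statements obey the standard bounds, so these statements are characterizations. The last one shows that no bound of the form $n^{d/2+O(1)}$ can be recovered by assuming that the distance itself is in general position.

All of these results come from one construction, given in Section~\ref{sec:many}. In its simplest form, it finds a curved Voronoi edge that can be interrupted by $n$ different sites, and then splits that edge into $n^{\lfloor d/2\rfloor}$ parallel copies. Multiplying a count in this way is in the spirit of the lower bounds for convex hulls of spheres~\cite{BK,KST}. There the curvature is supplied by the sites; here it must be extracted from the distance function. Section~\ref{sec:examples} gives two extreme examples, and Sections~\ref{sec:rigid} and~\ref{sec:generic} prove the results listed above.

\section{Slack Functions, Sections, and Frames}
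\label{sec:defs}

Throughout, $d\ge3$ and the distance $c$ are fixed, and \emph{smooth} means $C^\infty$. A \emph{vertex} is a point with exactly $d+1$ nearest sites, at which the distances to these sites are smooth and have affinely independent gradients. Such vertices survive small perturbations of the sites, so our lower bounds do not rely on degeneracy.

Represent the ball with center $x$ and radius $r$ by the point $z=(x,r)$, and define the \emph{slack} of a site $p$ to be
$$s_p(z)=c(x,p)-r.$$
Vertices correspond one-for-one to the points $z$ at which $d+1$ slacks vanish with linearly independent differentials, and all other slacks are positive.

We work near a fixed ball $z_0=(x_0,r_0)$, using fixed local coordinates around $x_0$. Let $S$ be a relatively open part of the sphere $\{p\mid c(x_0,p)=r_0\}$. We assume that $c$ is smooth near $\{x_0\}\times S$, that its gradient with respect to $p$ is nonzero there, and that
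$$\nu(p)=\nabla_x c(x_0,p)$$
embeds $S$ as a hypersurface in $\Real^d$. For $p\in S$, the differential of $s_p$ at $z_0$ is $(\nu(p),-1)$.

Let $V\subset\Real^{d+1}$ be a subspace of dimension $j$, with $1\le j\le d-2$, that does not contain the $r$-axis. Let $V^\perp$ be the space of linear functions vanishing on $V$. Then
$$\Pi=\{\nu\in\Real^d\mid (\nu,-1)\in V^\perp\}$$
is a flat of dimension $d-j$. An \emph{ovaloid} in $\Pi$ is a smooth boundary of a strictly convex body in $\Pi$. Each of its tangent hyperplanes meets it in only one point. A \emph{section} of \emph{rank} $j$ is an ovaloid $\Sigma$ in $\Pi$ that is contained in $\nu(S)$, and along which $\nu(S)$ and $\Pi$ meet transversally.

The points of a section represent sites whose slacks vanish to first order along $V$. We record their second-order behavior. Let $Q$ be the space of quadratic forms on $V$, and define the \emph{quadratic part} $\Phi:\Sigma\to Q$ by
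$$\Phi(\nu(p))=\tfrac12\Hess s_p(z_0)|_V.$$

Write $d+1-j=2q+b$ with $b\in\{0,1\}$. A \emph{frame} consists of points $\nu_1,\dots,\nu_q$ of $\Sigma$, a tangent vector $\tau_i$ to $\Sigma$ at each $\nu_i$, and, if $b=1$, one more point $\nu_0$ of $\Sigma$, such that the vectors $(\nu_i,-1)$ and $(\tau_i,0)$ form a basis of $V^\perp$. Equivalently, the $q$ tangent lines and the extra point affinely span $\Pi$. A frame determines a unique affine map $\ell:\Pi\to Q$ with
$$\ell(\nu_i)=\Phi(\nu_i)\quad\mbox{and}\quad d\ell(\tau_i)=d\Phi(\tau_i).$$
We call $\ell$ the \emph{interpolant} of the frame, and $\Phi-\ell$ its \emph{residual}.

\begin{lemma}
\label{lem:frame}
Any two distinct points of a section belong to a common frame.
\end{lemma}

\begin{IEEEproof}
Call the first point $\nu_1$ and choose any tangent line there. Suppose that $i$ tangent lines have been chosen, spanning a flat $U\ne\Pi$ of dimension $2i-1$. Choose $\nu\in\Sigma\setminus U$. When $i=1$ we may take $\nu$ to be the second given point. If $U$ and $\nu$ span $\Pi$, then $\nu$ is the extra point and we are done. Otherwise, the flat that they span does not contain the tangent hyperplane at $\nu$, because it would then equal that hyperplane while also containing $\nu_1$. So some tangent line at $\nu$ leaves this flat. Add that line, and continue until $\Pi$ is spanned.
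\end{IEEEproof}

\section{Minimization Diagrams with Many Vertices}
\label{sec:many}

Call a frame \emph{productive} if there are points $a_1,\dots,a_j\in\Sigma$ and a basis $y_1,\dots,y_j$ of the linear functions on $V$ such that
$$(\Phi-\ell)(a_k)=y_k^2\qquad(k=1,\dots,j).$$
We will show that each tangent vector of a productive frame, and each point $a_k$, contributes a factor of $n$ to the number of vertices. A tangent vector uses two of the $d+1=2q+b+j$ available dimensions, as in the Euclidean case, but a point $a_k$ uses only one.

Let $p_i\in S$ be the site with gradient $\nu_i$, and let $e_i$ be the tangent vector to $S$ at $p_i$ with $d\nu(e_i)=\tau_i$. Let $t_i(z)$ be the derivative of $s_p(z)$ with respect to $p$, at $p_i$ in the direction $e_i$. Since mixed partial derivatives commute, at $z_0$ we have
$$t_i=0,\qquad dt_i=(\tau_i,0),\qquad \tfrac12\Hess t_i|_V=d\Phi(\tau_i).$$
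We call the $2q+b$ functions $s_{p_i}$ and $t_i$ the \emph{walls}. Their differentials at $z_0$ form a basis of $V^\perp$. Near $z_0$, their common zeros therefore form a $j$-dimensional manifold $M$ with tangent space $V$. One may think of $M$ as a Voronoi face determined by $q$ pairs of infinitesimally close sites, together with $p_0$ if $b=1$. We first draw a grid on this face.

\begin{lemma}
\label{lem:grid}
Given a productive frame and an integer $m\ge1$, there are $jm$ sites and $(2m)^j$ points of $M$ with the following property. At each of these points, $j$ of the $jm$ slacks vanish, with independent differentials on $M$, and the rest are positive. The points may be taken arbitrarily close to $z_0$.
\end{lemma}

\begin{IEEEproof}
Extend the $y_k$ to linear functions of $z-z_0$, and use them as coordinates on $M$. Let $p$ be the site with gradient $a_k$. There is a unique linear combination $\psi$ of the walls such that $s_p-\psi$ has a critical point at $z_0$. By the definition of the interpolant, $\frac12\Hess\psi(z_0)|_V=\ell(a_k)$. As $\psi$ vanishes on $M$,
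$$s_p|_M=(s_p-\psi)|_M=y_k^2+O(|y|^3).$$

Now consider the map that takes an arbitrary site $p'$ to the pair $\bigl(s_{p'}(z_0),\,ds_{p'}(z_0)|_V\bigr)$. It is a submersion at $p$. Indeed, moving $p'$ off $S$ changes the first entry. Moving it along $S$ keeps the first entry zero and, by transversality, changes the second in any desired direction. So there is a smooth family of sites $p_k(\beta,\gamma)$, with $p_k(0,0)=p$, whose slacks on $M$ are
$$\gamma+\beta y_k+y_k^2+O\bigl((|\beta|+|\gamma|)|y|^2+|y|^3\bigr),$$
with the corresponding estimate for first derivatives.

For $u=1,\dots,m$, place a site at $p_k\bigl(-2\epsilon u,\,\epsilon^2(u^2-\frac19)\bigr)$, and substitute $y=\epsilon Y$. As $\epsilon\to0$, the slack of this site divided by $\epsilon^2$ converges to
$$(Y_k-u)^2-\tfrac19,$$
in $C^1$ on bounded sets. Consider the $(2m)^j$ points with $Y_k=u_k\pm\frac13$ and $u_k\in\{1,\dots,m\}$. At each of them, exactly one limit function for each $k$ vanishes, these $j$ functions have independent differentials, and the others are positive. By the implicit function theorem, these solutions persist for small $\epsilon$, at distance $O(\epsilon)$ from $z_0$.
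\end{IEEEproof}

Next we replace each infinitesimal pair by a chain of actual sites, on a scale so small that the grid is not disturbed.

\begin{proposition}
\label{prop:many}
If a section of rank $j$ has a productive frame, then for every $m$ there are $q(m+1)+jm+b$ sites whose diagram has at least $m^q(2m)^j$ vertices. Thus, $n$ sites suffice for $\Omega(n^{q+j})$ vertices. If $b=1$, all of these vertices lie on one cell.
\end{proposition}

\begin{IEEEproof}
For $1\le i\le q$, choose a direction $o_i$ at $p_i$ in which the derivative of $c(x_0,\cdot)$ is positive. In local coordinates, let
$$p_i(\theta)=p_i+\theta e_i+A\theta^2o_i.$$
By Taylor's theorem,
$$s_{p_i(\theta)}(z)=s_{p_i}(z)+\theta t_i(z)+\theta^2\kappa_i(z)+O(\theta^3),$$
where $\kappa_i$ is smooth and the error bound also holds for derivatives in $z$. Fix $A$ large enough that every $\kappa_i(z_0)$ is positive. Then apply Lemma~\ref{lem:grid}, keeping its points within a neighborhood where every $\kappa_i$ is positive. Our sites are the $jm$ sites of that lemma, the site $p_0$ if $b=1$, and the sites $p_i(\delta v)$ for $1\le i\le q$ and $v=0,\dots,m$, where $\delta>0$ is chosen last.

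Let $z^*$ be one of the points of Lemma~\ref{lem:grid}. The walls and the $j$ slacks that vanish at $z^*$ form a coordinate system near $z^*$. Set these $j$ slacks to zero, and also $s_{p_0}$ if $b=1$. On the remaining $2q$-dimensional manifold, rescale the coordinates by
$$s_{p_i}=\delta^2\sigma_i,\qquad t_i=\delta\eta_i.$$
As $\delta\to0$, the slack of $p_i(\delta v)$ divided by $\delta^2$ converges to
$$\sigma_i+v\eta_i+v^2\kappa_i(z^*),$$
in $C^1$ on bounded sets. For any $v_1,\dots,v_q\in\{0,\dots,m-1\}$, there is a unique point $(\sigma,\eta)$ at which these limits equal
$$\kappa_i(z^*)(v-v_i)(v-v_i-1)$$
for all $i$ and $v$. At this point the $2q$ functions with $v\in\{v_i,v_i+1\}$ vanish, with independent differentials, and the others are positive.

These $m^q$ solutions persist for small $\delta$. They lie within $O(\delta)$ of $z^*$, so the other slacks from Lemma~\ref{lem:grid} stay positive. At each solution exactly $2q+b+j=d+1$ slacks vanish, with independent differentials, so each gives a vertex. There are finitely many points $z^*$, so one value of $\delta$ works for all of them and gives distinct vertices. If $b=1$, every one of these vertices lies on the cell of $p_0$.
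\end{IEEEproof}

For a section of rank one, $\Phi$ may be regarded as a real-valued function, and a frame is productive when its residual is positive somewhere. One might expect that some distances would always produce residuals of the wrong sign. The freedom to choose the frame prevents this.

\begin{proposition}
\label{prop:affine}
If the quadratic part of some section of rank one is not the restriction of an affine function, then $c$ gains a factor of $n$.
\end{proposition}

\begin{IEEEproof}
Here $d=2q+b$, so by Proposition~\ref{prop:many} it suffices to find a productive frame. Suppose that there is none. Then every interpolant satisfies $\ell\ge\Phi$ throughout $\Sigma$.

Fix $\nu\in\Sigma$. For each other point $\nu'\in\Sigma$, let $\ell_{\nu'}$ be the interpolant of a frame containing both $\nu$ and $\nu'$, given by Lemma~\ref{lem:frame}. The nonnegative function $\ell_{\nu'}-\Phi$ vanishes at $\nu$, so all of its derivatives along $\Sigma$ vanish there too. It follows that any difference $\ell_{\nu'}-\ell_{\nu''}$ vanishes on the tangent hyperplane at $\nu$. It is therefore either identically zero or of one strict sign on $\Sigma\setminus\{\nu\}$. But it is at most zero at $\nu'$, where $\ell_{\nu'}=\Phi$, and at least zero at $\nu''$. Hence all the $\ell_{\nu'}$ are the same affine function, and this function agrees with $\Phi$ everywhere on $\Sigma$, a contradiction.
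\end{IEEEproof}

\section{Two Extreme Examples}
\label{sec:examples}

Let $K$ be a convex body with the origin in its interior, and let $f(u)=\min\{r\ge0\mid u\in rK\}$. The \emph{convex distance function} of $K$ is $c(x,p)=f(x-p)$. For these distances we always take $z_0=(0,1)$. Then the sites $p\in S$ correspond to points $u=-p$ of $\partial K$, and $\nu=\nabla f(u)$ lies on the boundary of the polar body $K^\circ$. Where $\partial K$ is smooth with positive Gaussian curvature, $\nabla f$ maps it diffeomorphically onto a smooth positively curved part of $\partial K^\circ$, so the assumptions of Section~\ref{sec:defs} hold.

Our first example shows that a smooth non-Euclidean norm need not gain much more than a factor of $n$. Let $K=\{u\mid u_1^4+|u|^2\le1\}$. The slack of $p$ has the same sign as
$$(x_1-p_1)^4+r^2|x-p|^2-r^4,$$
which is an affine function of $(p,|p|^2,p_1^2,p_1^3,p_1^4)\in\Real^{d+4}$. The sites defining a vertex are therefore exactly the sites on some face of the convex hull of these lifted points. By B\'ezout's theorem each face accounts for $O(1)$ vertices. So every diagram has $O(n^{\lfloor d/2\rfloor+2})$ vertices.

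Our second example gains as much as a single cell can. Let $\lambda_1,\dots,\lambda_d$ be pairwise independent linear functions of $(u_1,u_2)$. For $1\le k\le d-2$, write $y_k=u_{k+2}$ and $\beta_k=\prod_{i\ne k}\lambda_i^2$. Define $f$ by
$$f(u)^{2d}=|u|^{2d}+\delta\sum_{k=1}^{d-2}\beta_k(u_1,u_2)\,y_k^2 .$$
For small $\delta>0$ this is a norm with a positively curved unit sphere, as close to Euclidean as we please. Let $V$ be spanned by the $y$-axes. The section is the unit circle in the $(u_1,u_2)$-plane, and
$$\Phi=\tfrac12|y|^2+\frac{\delta}{2d}\sum_k\beta_k\,y_k^2 .$$
Let $a_i$ be a zero of $\lambda_i$ on this circle. The tangent line at $a_{d-1}$ and the point $a_d$ form a frame whose interpolant is the constant $\frac12|y|^2$. For $k\le d-2$, the residual at $a_k$ is a positive multiple of $y_k^2$. Proposition~\ref{prop:many}, with $q=b=1$ and $j=d-2$, gives a cell with $\Omega(n^{d-1})$ vertices. The exponent is best possible: in polar coordinates about its site, a cell is bounded by a lower envelope of semialgebraic functions of $d-1$ variables, so it has $O(n^{d-1+\epsilon})$ vertices~\cite{Sha}.

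\section{Distances that Obey the Standard Bounds}
\label{sec:rigid}

By Proposition~\ref{prop:affine}, a distance can obey the standard bounds only if $\Phi$ is affine on every section of rank one. We now work out what this means for three classes of distances.

For convex distance functions we use the classical theorem of Maschke, Pick, and Berwald (see~\cite{NS}). Suppose that a connected smooth hypersurface in $\Real^d$, $d\ge3$, has nonzero Gaussian curvature, and write it at each point as a graph over its tangent hyperplane. The theorem states that if the cubic term of this graph is always divisible by the quadratic term, then the hypersurface lies in a nondegenerate quadric. The characterization of ellipsoids in~\cite{ST} also passes through a differential test for quadrics.

\begin{lemma}
\label{lem:quadric}
Suppose that a connected open patch of $\partial K$ is smooth and positively curved, and does not lie in a nondegenerate quadric. Then the convex distance function of $K$ gains a factor of $n$.
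\end{lemma}

\begin{IEEEproof}
Assume that $\Phi$ is affine on every section of rank one. Choose any point of the corresponding patch of $\partial K^\circ$. After a linear change of coordinates, $\partial K^\circ$ consists near this point of the points $(\xi,1-F(\xi))$ with $\xi\in\Real^{d-1}$, where
$$F(\xi)=\tfrac12|\xi|^2+C(\xi)+O(|\xi|^4)$$
and $C$ is a homogeneous cubic. For $u=(u',u_d)$ near the positive $d$th axis,
$$f(u)=\max_\xi\,\bigl(u'\cdot\xi+u_d(1-F(\xi))\bigr).$$
The maximum occurs where $u'=u_d\nabla F(\xi)$, and there $\nabla f(u)=(\xi,1-F(\xi))$. Differentiating these two equations with respect to $u_d$ gives
$$\frac{\partial^2f}{\partial u_d^2}=\frac1{u_d}\,\nabla F^{T}(\Hess F)^{-1}\nabla F .$$
On $\partial K$ we have $1/u_d=1+\xi\cdot\nabla F-F=1+O(|\xi|^2)$. Also,
\begin{align*}
\nabla F^{T}(\Hess F)^{-1}\nabla F
={}&|\xi|^2+2\xi\cdot\nabla C\\
&-\xi^T(\Hess C)\xi+O(|\xi|^4),
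\end{align*}
and the two cubic terms cancel, since each equals $6C$ by Euler's identity. Therefore
$$\frac12\frac{\partial^2f}{\partial u_d^2}=\tfrac12|\xi|^2+O(|\xi|^4)=F(\xi)-C(\xi)+O(|\xi|^4).$$

Let $V$ be spanned by the vector whose $x$-part is the $d$th unit vector and whose $r$-part is $1-\epsilon^2/2$. For small $\epsilon$, the set $\Sigma_\epsilon=\{\xi\mid F(\xi)=\epsilon^2/2\}$ is a section for $V$, and on it
$$\Phi=\epsilon^2/2-C(\xi)+O(\epsilon^4).$$
Since $\Phi$ is affine, $C$ is within $O(\epsilon)$ of an affine function on $\Sigma_\epsilon/\epsilon$. These rescaled sections converge to the unit sphere, so the affine functions have bounded coefficients, and a limit of them equals $C$ on that sphere. As $C$ is odd, the limit is a linear function $\lambda$, and $C(\xi)=|\xi|^2\lambda(\xi)$.

By the theorem quoted above, the patch of $\partial K^\circ$ lies in a nondegenerate quadric. The patch of $\partial K$ then lies in the dual quadric, contrary to assumption.
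\end{IEEEproof}

\begin{theorem}
\label{thm:norm}
Let $K\subset\Real^d$, $d\ge3$, be a convex body with smooth boundary. If $K$ is an ellipsoid, then its convex distance function obeys the standard bounds. Otherwise it gains a factor of $n$.
\end{theorem}

\begin{IEEEproof}
If $K$ is an ellipsoid, a linear map turns all of its homothets into Euclidean balls, and takes vertices one-for-one to vertices of a Euclidean diagram with the same defining sites.

Conversely, suppose that $K$ does not gain a factor of $n$. The set of points of $\partial K$ with positive curvature is open, and includes any point farthest from the origin. By Lemma~\ref{lem:quadric}, a component of this set lies in a nondegenerate quadric. The Gaussian curvature of such a quadric is bounded away from zero on bounded sets, so the component is also closed. It is therefore all of $\partial K$, and $K$ is an ellipsoid.
\end{IEEEproof}

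In $\Real^3$, the $O(n^{2+\epsilon})$ envelope bound for a single cell underlies the nearest neighbor structures of Agarwal, Katz, and Sharir~\cite{AKS}. Theorem~\ref{thm:norm} shows that its exponent is tight for every smooth non-Euclidean norm to which it applies.

Next, let $c$ be the distance in a Riemannian manifold. Use normal coordinates at $x_0$, and let $r=r_0$ be less than the injectivity radius. The site $p=\exp(-r\nu)$, for a unit vector $\nu$, has gradient $\nu$, so $\nu(S)$ is the unit sphere. The Hessian of $\frac12c(\cdot,\exp v)^2$ at $x_0$ is a smooth function of $v$, with the standard expansion $|w|^2-\frac13R(w,v,v,w)+O(|v|^3)$. Here $R$ is the curvature tensor at $x_0$, signed so that $R(w,v,v,w)$ is the sectional curvature for orthonormal $v$ and $w$. For $w$ perpendicular to $\nu$ we obtain
\begin{equation}
\label{eq:hess}
\tfrac12\Hess s_p(w,w)=\frac{|w|^2}{2r}-\frac r6\bigl(R(w,\nu,\nu,w)+O(r)\bigr),
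\end{equation}
where the error bound also holds for derivatives in $\nu$.

\begin{theorem}
\label{thm:riem}
A closed connected Riemannian manifold of dimension $d\ge3$ obeys the standard bounds if its sectional curvature is constant. Otherwise it gains a factor of $n$.
\end{theorem}

\begin{IEEEproof}
If the curvature is constant, the universal cover may be modeled by a sphere, paraboloid, or hyperboloid in $\Real^{d+1}$ on which balls are cut out by halfspaces, so the standard bounds hold in the cover. Every vertex has a lift within one diameter of a fixed base point. Its defining sites have lifts within two diameters of that point, and each site has $O(1)$ such lifts. So the bounds also hold in the manifold.

Otherwise, by Schur's theorem, there is a point $x_0$ at which the sectional curvatures are not all equal. For some unit vector $w$, the function $R(w,\nu,\nu,w)$ is then nonconstant on the unit sphere $\Sigma$ of $w^\perp$. For if it always had a constant value $k(w)$, perpendicular vectors would have equal values of $k$, and any two vectors have a common perpendicular. This function is even in $\nu$, so it is not affine, and it has positive distance from the finite-dimensional space of affine functions. Now $\Sigma$ is a section for the line $V$ spanned by $(w,0)$. By~\eqref{eq:hess}, its quadratic part is not affine for small $r$, and Proposition~\ref{prop:affine} applies.
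\end{IEEEproof}

Finally, we return to the functions of Dickerson, Eppstein, and Wortman, all of which obey the standard bounds in the plane.

\begin{theorem}
\label{thm:sum}
Let $c(x,p)=\sum_{i=1}^d g_i(x_i-p_i)$ with $d\ge3$, where each $g_i:\Real\to\Real$ is smooth, $g_i(0)=g_i'(0)=0$, $g_i''>0$, and $g_i'g_i'''<(g_i'')^2$. If each $g_i(x)$ is a multiple of $x^2$ or of some function $e^{\lambda x}-1-\lambda x$, then $c$ obeys the standard bounds. Otherwise it gains a factor of $n$.
\end{theorem}

\begin{IEEEproof}
In the first case, discard the terms of $c$ that do not depend on $p$, and use $e^{\lambda x_i}$ in place of $x_i$ as the coordinate for each exponential summand. The distances become affine functions, so the standard bounds hold.

For the converse, define $G_i$ and $A_i$ on the range of $g_i'$ by $G_i(g_i')=g_i$ and $A_i(g_i')=g_i''$. Then
$$G_i''=\bigl((g_i'')^2-g_i'g_i'''\bigr)/(g_i'')^3>0,$$
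so $\nu(S)=\{\nu\mid\sum G_i(\nu_i)=r_0\}$ is an ovaloid; here subscripts denote coordinates. Take any $\alpha$ and $\beta$ in the domains of $G_1$ and $G_2$, and any $r_0>G_1(\alpha)+G_2(\beta)$. The hyperplane $\nu_1+\nu_2=\alpha+\beta$ passes through the interior point $(\alpha,\beta,0,\dots,0)$, so it cuts out a section of rank one. On this section, $2\Phi=A_1(\nu_1)+A_2(\nu_2)$.

Suppose that $\Phi$ is an affine function of the coordinates $\nu_1,\nu_3,\dots,\nu_d$ on the hyperplane. For $k\ge3$, a chord parallel to the $k$th axis has the same value of $\Phi$ at both ends, so this affine function depends only on $\nu_1$. Thus $A_1(t)+A_2(\alpha+\beta-t)$ is affine near $t=\alpha$, and $A_1''(\alpha)+A_2''(\beta)=0$.

If $c$ does not gain a factor of $n$, this identity holds for every pair of indices and all arguments. Applying it to the three pairs among any three indices shows that every $A_i''$ is zero. Hence $g_i''=a+\lambda g_i'$ for some constants $a>0$ and $\lambda$, and the solutions of this equation are the functions listed.
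\end{IEEEproof}

\section{Generic Distance Functions}
\label{sec:generic}

The second example of Section~\ref{sec:examples} was designed so that its residuals would be squares. To find productive frames of high rank for a distance that we did not design, we treat the tangent vectors of the frame as unknowns. There are $\Theta(d^2)$ of these unknowns, while prescribing $j$ quadratic forms in $j$ variables takes about $j^3/2$ equations. The equations can be arranged to be linear, and this allows $j$ to be as large as a constant times $d^{2/3}$.

For the rest of this section, let $j$ be the largest integer that is at most $\frac34d^{2/3}$ and has the parity of $d+1$. Then $b=0$ and $q=(d+1-j)/2$. Let $h=\lfloor(q-1)/j\rfloor$. As $d$ grows, $(h-1)(q-1)\sim\frac13d^{4/3}$, while $\dim Q=j(j+1)/2\sim\frac9{32}d^{4/3}$. We assume that $d$ is large enough that
\begin{equation}
\label{eq:count}
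(h-1)(q-1)\ge\dim Q,\qquad q+j\ge \frac d2+\frac{d^{2/3}}3 .
\end{equation}
In particular $h\ge2$. Fix disjoint sets $I_1,\dots,I_j\subset\{1,\dots,q-1\}$ of size $h$. Let $V$ be spanned by the last $j$ coordinate axes of $x$, and let $y_1,\dots,y_j$ be these coordinates. We regard $V$ as a subspace of $\Real^d$ as well as of $\Real^{d+1}$.

Given points $\nu_1,\dots,\nu_q$ and $a_1,\dots,a_j$ of a section, consider the following linear equations, for $k=1,\dots,j$, in unknown scalars $\mu_i$ and unknown tangent vectors $\tau_i$ at $\nu_i$:
\begin{align}
\sum_{i\in I_k}\bigl(\mu_i(\nu_i,-1)+(\tau_i,0)\bigr)&=(a_k,-1),\label{eq:first}\\
\sum_{i\in I_k}\bigl(\mu_i\Phi(\nu_i)+d\Phi(\tau_i)\bigr)&=\Phi(a_k)-y_k^2.\label{eq:second}
\end{align}
Their left sides define a linear map into $(V^\perp\times Q)^j$. Call $\Phi$ \emph{flexible} if, for some choice of the points, this map is onto and the equations have a solution in which the $\nu_i$ and $\tau_i$ form a frame.

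Such a frame is productive, because \eqref{eq:first} shows that the left side of~\eqref{eq:second} is $\ell(a_k)$. Moreover, flexibility survives $C^1$-small changes of $\Sigma$ within $\Pi$ and of $\Phi$. To see this, move the chosen points slightly onto the new section. The linear map changes only slightly, so it is still onto, and the equations have a solution near the old one. This solution is still a frame.

\begin{lemma}
\label{lem:generic}
Suppose that points $\nu_i$ and $a_k$ are given, and that \eqref{eq:first} has a solution $(\mu^0,\tau^0)$ that forms a frame. Let $E$ be a $(q-1)$-dimensional space of vectors that are tangent to $\Sigma$ at every $\nu_i$. Let $\mathcal L$ be a vector space of smooth maps from $\Sigma$ to $Q$ such that
\begin{enumerate}
\item the derivatives along $E$ at the points $\nu_i$ can be prescribed arbitrarily by a member of $\mathcal L$, and
\item the values at the points $a_k$ can be prescribed arbitrarily by a member of $\mathcal L$ that vanishes, with its first derivatives, at every $\nu_i$.
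\end{enumerate}
Then there is a polynomial $\Delta$ in the values and first derivatives of $\Phi$ at the given points, not identically zero on $\mathcal L$, such that $\Phi$ is flexible whenever $\Delta(\Phi)\ne0$.
\end{lemma}

\begin{IEEEproof}
The tuples $(\eta_i)_{i\in I_k}$ of vectors in $E$ that sum to zero form a space of dimension $(h-1)(q-1)$. By~\eqref{eq:count}, it has a subspace $W_k$ of dimension $\dim Q$. We look for a solution with $\mu=\mu^0$ and $\tau=\tau^0+\eta$, where $\eta\in W_1\times\dots\times W_j$ and $\eta_i=0$ for indices outside the sets $I_k$. Equation~\eqref{eq:first} then holds automatically, and \eqref{eq:second} becomes a square linear system in $\eta$. Let $\Delta_1$ be its determinant.

When $\Delta_1\ne0$, Cramer's rule gives the solution $\eta$ as a polynomial in the data divided by $\Delta_1$. Take the determinant of the $2q$ vectors $(\nu_i,-1)$ and $(\tau_i,0)$ of $V^\perp$ at this solution, and multiply it by $\Delta_1^q$ to obtain a polynomial $\Delta_2$. Let $\Delta=\Delta_1\Delta_2$.

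If $\Delta\ne0$, the solution forms a frame. It remains to check that the full linear map is onto. Each term on the left of~\eqref{eq:first} ranges over a hyperplane in $V^\perp$. Different points of $\Sigma$ give different hyperplanes, and $h\ge2$, so the left sides of~\eqref{eq:first} take all possible values. Adding some $\eta$ leaves these values unchanged and, since $\Delta_1\ne0$, adjusts the left sides of~\eqref{eq:second} arbitrarily. So $\Phi$ is flexible.

Finally, by the first assumption on $\mathcal L$, the map $\eta\mapsto\sum_{i\in I_k}d\Phi(\eta_i)$ can be made an isomorphism from $W_k$ to $Q$ for all $k$ at once, so that $\Delta_1\ne0$. By the second, we can then change the values $\Phi(a_k)$, without affecting the left side of~\eqref{eq:second}, so that $\eta=0$ is the solution. For this member of $\mathcal L$ we have $\Delta\ne0$.
\end{IEEEproof}

Let $\mathcal N$ be the set of norms on $\Real^d$ whose unit spheres are smooth and positively curved, with the topology of $C^\infty$ convergence on the Euclidean unit sphere. It is open and dense among all norms with smooth unit spheres, as one sees by adding a small multiple of the Euclidean norm.

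\begin{theorem}
\label{thm:gennorm}
For all sufficiently large $d$, there is an open dense subset of $\mathcal N$ in which every norm has Voronoi diagrams of at most $n$ sites with $\Omega(n^{d/2+d^{2/3}/3})$ vertices.
\end{theorem}

\begin{IEEEproof}
The flat $\Pi$ passes through the origin, so $\Sigma=\partial K^\circ\cap\Pi$ is a section for every $f\in\mathcal N$. Both $\Sigma$ and $\Phi$ vary continuously in $C^1$ with $f$, so the norms with flexible $\Phi$ form an open set. By Proposition~\ref{prop:many} and~\eqref{eq:count}, these norms have the stated number of vertices. We must show that they are dense.

Fix $f\in\mathcal N$. Its section $\Sigma$ is centrally symmetric and its quadratic part $\Phi$ is even. Take a frame from Lemma~\ref{lem:frame}, and perturb it so that no two of its points are antipodal. For each $k$, the tangent lines indexed by $I_k$ span a flat of dimension $2h-1$. This flat contains a chord of $\Sigma$, so it meets $\Sigma$ in an ovaloid, which cannot be covered by finitely many hyperplanes of the flat. We may therefore choose $a_k$ on it so that every $(\tau_i,0)$ with $i\in I_k$ has a nonzero coefficient in the expansion of $(a_k,-1)$. We may also make $a_k$ different from all previously chosen points and their antipodes. Rescaling the $\tau_i$ gives a frame that solves~\eqref{eq:first}.

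The space $E$ of Lemma~\ref{lem:generic} exists because we are intersecting $q$ linear hyperplanes in dimension $2q-1$. Let $\mathcal L$ consist of all smooth even maps from $\Sigma$ to $Q$. It satisfies both assumptions of the lemma, so $\Delta(\Phi+\Psi)\ne0$ for some $\Psi\in\mathcal L$. The polynomial $s\mapsto\Delta(\Phi+s\Psi)$ is then nonzero for all small $s\ne0$. We finish by realizing $\Phi+s\Psi$ as the quadratic part of a norm near $f$.

Let $\Gamma=\{u\in\partial K\mid\nabla f(u)\in\Sigma\}$. For $u\in\Gamma$ the space $V$ is tangent to $\partial K$, so $\Hess f(u)$ restricts to an invertible map $B_u$ from $V$ to its dual. Define a quadratic form $P_u$ on this dual by
$$P_u(B_uw)=\Psi(\nabla f(u))(w).$$
Extend $u\mapsto P_u$ to a smooth even map on $\Real^d\setminus\{0\}$ that is constant along rays, and let
$$\varphi(u)=f(u)\,P_u\bigl(\nabla f(u)|_V\bigr).$$
This function is even, smooth away from the origin, and homogeneous of degree one, so $f+s\varphi\in\mathcal N$ for small $s$. On $\Gamma$ we have $\nabla f|_V=0$, and hence
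$$\varphi=0,\qquad\nabla\varphi=0,\qquad\tfrac12\Hess\varphi|_V=\Psi(\nabla f).$$
Thus $f+s\varphi$ has the same section $\Sigma$ as $f$, and its quadratic part is $\Phi+s\Psi$.
\end{IEEEproof}

For Riemannian metrics, it is enough to know the curvature at one point.

\begin{theorem}
\label{thm:genriem}
For all sufficiently large $d$, there is a nonzero polynomial $\Delta$ on the space of $d$-dimensional curvature tensors with the following property. If $\Delta(R)\ne0$ at some point of a Riemannian $d$-manifold, in some orthonormal basis, then the manifold has Voronoi diagrams of at most $n$ sites with $\Omega(n^{d/2+d^{2/3}/3})$ vertices. On any closed $d$-manifold, this holds for a $C^\infty$-open and dense set of metrics.
\end{theorem}

\begin{IEEEproof}
The section $\Sigma$ is now the unit sphere in the orthogonal complement $\Pi$ of $V$ in $\Real^d$. For a curvature tensor $R$, define $\Phi_R:\Sigma\to Q$ by $\Phi_R(\nu)(w)=-R(w,\nu,\nu,w)$, and let $\mathcal L$ be the space of these maps. Given quadratic forms $\beta$ on $\Pi$ and $\gamma$ on $V$, extended to $\Real^d$ by orthogonal projection, a multiple of their Kulkarni--Nomizu product is a curvature tensor with $\Phi_R(\nu)=\beta(\nu)\gamma$. So $\mathcal L$ contains all $Q$-valued quadratic forms on $\Pi$.

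Choose an orthonormal basis $\nu_1,\dots,\nu_q,\omega_1,\dots,\omega_{q-1}$ of $\Pi$, and let $E$ be the span of the $\omega_i$. Put $\mu_i^0=1/h$ and
$$\tau_i^0=\frac{\sqrt{h-1}}h\,\omega_i\quad(i<q),\qquad\tau_q^0=\nu_1.$$
These vectors are tangent to $\Sigma$ and form a frame. The points
$$a_k=\sum_{i\in I_k}\bigl(\nu_i/h+\tau_i^0\bigr)$$
have squared length $1/h+(h-1)/h=1$ and satisfy~\eqref{eq:first}. The first assumption of Lemma~\ref{lem:generic} is met by combinations of the forms $\langle\nu,\nu_i\rangle\langle\nu,\omega_l\rangle$. For the second, use $\langle\nu,\omega_l\rangle^2$ with $l\in I_k$. This form vanishes with its derivatives at every $\nu_i$, and among $a_1,\dots,a_j$ it is nonzero only at $a_k$.

The lemma gives a nonzero polynomial $\Delta(R)=\Delta(\Phi_R)$. If $\Delta(R)\ne0$, then $\Phi_R$ is flexible, and so is $\Phi_R+O(r)$ for small $r$. By~\eqref{eq:hess}, the quadratic part at radius $r$ is a constant plus $r/6$ times such a map. Adding a constant does not change any residual, and the factor $r/6$ can be absorbed into the $y_k$. So there is a productive frame, and Proposition~\ref{prop:many} applies.

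The condition is open because curvature depends continuously on the metric. It is dense because adding small quadratic terms to the metric in normal coordinates, multiplied by a fixed cutoff function, produces any desired small change in the curvature tensor at one point.
\end{IEEEproof}

\section{Conclusions}

We have given a local condition that forces a distance function to have large Voronoi diagrams. We used it to show that in three or more dimensions the standard bounds single out ellipsoids and constant curvature, and that the exponent for a generic distance exceeds $d/2$ by an amount that grows with the dimension.

Our results for generic distances are lower bounds only, and the following questions are left unanswered:
\begin{itemize}
\item Is the true exponent for a generic norm $d/2+\Theta(d^{2/3})$? Counting equations and unknowns suggests that productive frames can do no better, but this count is not a proof, and it says nothing about other constructions. Even an upper bound of $n^{d/2+o(d)}$ for generic algebraic norms would be of interest.
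\item In odd dimensions, our characterizations use the bound for a single cell. For odd $d\ge5$, is there a smooth non-Euclidean norm whose diagrams all have $O(n^{\lceil d/2\rceil})$ vertices?
\item Does Theorem~\ref{thm:norm} extend to all strictly convex bodies, without smoothness? Lemma~\ref{lem:quadric} needs only one suitable patch, but a strictly convex body need not have any.
\item What are the exponents for familiar spaces with very symmetric curvature, such as complex projective spaces, Grassmannians, and the space of positive definite matrices?
\end{itemize}

\end{document}
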